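\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}

\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\Hc}{\mathcal H}
\newcommand{\C}{\mathcal C}
\newcommand{\T}{\mathcal T}
\newcommand{\J}{\mathcal J}
\newcommand{\p}{\mathbf p}
\newcommand{\q}{\mathbf q}
\newcommand{\m}{\mathbf m}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tH}{\tilde H}
\newcommand{\Mod}{\text{-Mod}}
\newcommand{\lo}{\otimes^{\mathbf L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
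\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\tr}{tr}

\title{Module categories as hearts of arbitrary t-structures\\ over commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Beilinson, Bernstein and Deligne \cite{BBD} devised t-structures in order to locate an abelian category, that of perverse sheaves, inside a triangulated one. Every t-structure yields such an abelian category, its \emph{heart}. A basic problem is to decide when the heart is a Grothendieck category or, better still, the category of all modules over a ring. The first answers concerned the t-structures attached to torsion pairs \cite{CGM,CMT}. Parra \cite{P} and Parra and Saor\'in \cite{PS} then turned to the derived category $\D(R)$ of a commutative Noetherian ring. Starting from the classification of its compactly generated t-structures \cite{AJS}, they determined those whose heart is a module category \cite[Theorem 5.4.9]{P}. Such a heart is always equivalent to the category of quasi-coherent sheaves on an affine subscheme of $\Spec(R)$ \cite[Theorem B]{PS}.

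The Grothendieck half of that work has since been superseded: every compactly generated t-structure has a Grothendieck heart \cite{Bo,SS}. To our knowledge the module half has not. It requires both a Noetherian ring and a compactly generated t-structure. The latter hypothesis is severe, since the t-structures in $\D(\Z)$ already form a proper class \cite{St}. This suggests two questions.

\medskip
\noindent\textbf{Question 1:} Let $R$ be commutative Noetherian. Among \emph{all} t-structures in $\D(R)$, which have a module category as heart?

\medskip
\noindent\textbf{Question 2:} What is the answer over an arbitrary commutative ring?

\medskip
We answer Question 1 completely. We answer Question 2 for all smashing and all cosmashing t-structures, hence for the compactly generated, silting and cosilting ones. For the remaining t-structures we reduce it to one closure property, which we do not know to be automatic.

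A \emph{weighted epimorphism} $(S,\m)$ is a ring epimorphism $R\to S=S_1\times\dots\times S_t$, with $t\geq0$ and all $S_k\neq0$, together with integers $m_1<\dots<m_t$. It defines a full subcategory of $\D(R)$, closed under isomorphisms and equivalent to $S\Mod$:
\[
\Hc(S,\m)=\{M_1[-m_1]\oplus\dots\oplus M_t[-m_t] : M_k\in S_k\Mod\}.
\]
We call $(S,\m)$ \emph{flat} if $S$ is a flat $R$-module, and \emph{pseudoflat} if $\Tor_1^R(S,S)=0$. The contents of the paper are as follows.

\medskip
\noindent\textbf{Sections 1--3.} The first two sections fix notation and state the results that we quote. Section 3 shows that any t-structure in $\D(R)$ induces one over each commutative $R$-algebra. This replaces the classification by supports, which is not available here.

\medskip
\noindent\textbf{Section 4.} We treat Noetherian rings. It turns out that exactness of products and direct limits already forces the heart to be a module category.

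\begin{theorem*}[\ref{main1}]
Let $R$ be commutative Noetherian and let $(\U,\U^\perp[1])$ be any t-structure in $\D(R)$, with heart $\Hc$. The following assertions are equivalent:
\begin{enumerate}
\item[1)] $\Hc$ is a module category;
\item[2)] $\Hc$ is AB5 and AB4*;
\item[3)] $\Hc=\Hc(S,\m)$ for a flat weighted epimorphism $(S,\m)$;
\item[4)] there are a flat weighted epimorphism $(S,\m)$ and a subset $W\subseteq\Spec(R)\setminus\Spec(S)$ such that $\U$ consists of the complexes $X$ with $S_k\otimes_RX\in\D^{\leq m_k}(R)$ for all $k$ and $k(\p)\lo X=0$ for all $\p\notin W\cup\Spec(S)$.
\end{enumerate}
Every triple $(S,\m,W)$ as in 4) arises, and it is determined by the t-structure.
\end{theorem*}

The implication 2) $\Longrightarrow$ 1) fails for general Grothendieck categories, even in the presence of a Noetherian generator \cite{MPSV,Ka2}. Its closest antecedent is Kanda's theorem \cite{Ka1} that a divisorial Noetherian scheme is affine if products of its quasi-coherent sheaves are exact.

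\medskip
\noindent\textbf{Section 5.} We remove the Noetherian hypothesis. New hearts appear, and the proof is entirely different.

\begin{theorem*}[\ref{main2}]
Let $R$ be any commutative ring and let $\Hc$ be the heart of any t-structure in $\D(R)$. The following assertions are equivalent:
\begin{enumerate}
\item[1)] $\Hc$ is a module category and is closed under products in $\D(R)$;
\item[2)] $\Hc$ is a module category and is the heart of some smashing t-structure;
\item[3)] $\Hc=\Hc(S,\m)$ for a pseudoflat weighted epimorphism $(S,\m)$.
\end{enumerate}
Every pseudoflat weighted epimorphism arises in this way.
\end{theorem*}

For compactly generated t-structures the epimorphism is flat. Thus the theorem of Parra and Saor\'in holds over every commutative ring (Corollary \ref{cg}).

\medskip
\noindent\textbf{Section 6.} We record what remains open.

\section{Preliminaries}

Throughout, $R$ is a commutative ring, $\lo$ is the derived tensor product over $R$, and $k(\p)$ is the residue field at a prime $\p$. A \emph{module category} is a category equivalent to that of all modules over a unital ring, possibly noncommutative or zero. An abelian category is AB5 if it has exact direct limits, and AB4* if it has exact products.

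\subsection{T-structures}

For a t-structure $(\U,\U^\perp[1])$ in $\D(R)$ we write $\V=\U^\perp[1]$ and $\Hc=\U\cap\V$, and $\tH:\D(R)\to\Hc$ for the associated cohomological functor. This functor is $R$-linear, and its restriction to $\U$ is left adjoint to the inclusion of $\Hc$. The heart has products and coproducts, obtained by applying $\tH$ to those of $\D(R)$ \cite[Section 3.1]{P}.

The t-structure is \emph{smashing} if $\V$ is closed under coproducts; then $\tH$ preserves coproducts. It is \emph{cosmashing} if $\U$ is closed under products; then so is $\Hc$.

The smallest class containing a given set of complexes and closed under coproducts, extensions and $?[1]$ is an aisle \cite[Proposition 3.2]{AJSo}, said to be \emph{generated} by that set. For instance, $R[-m]$ generates $\D^{\leq m}(R)$. Testing against injective modules, one sees that $\U\subseteq\D^{\leq m}(R)$ if and only if $M[-m]\in\V$ for every module $M$.

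\subsection{Ring epimorphisms}

If $R\to S$ is a ring epimorphism, then $S$ is commutative and $S\Mod$ is a full subcategory of $R\Mod$, closed under kernels, cokernels, products and coproducts. We identify $\Spec(S)$ with the set of $\p\in\Spec(R)$ such that $k(\p)$ is an $S$-module. The subcategory $S\Mod$ is closed under extensions if and only if $\Tor_1^R(S,S)=0$ \cite[Theorem 4.8]{Sch}. If $S$ is flat, then $S_\p=R_\p$ for $\p\in\Spec(S)$, and $\D(S)$ is the full subcategory of the $X\in\D(R)$ for which $X\to S\otimes_RX$ is an isomorphism.

For a weighted epimorphism we have $S_k\otimes_RS_l=0$ when $k\neq l$. The $\Ext$ and $\Tor$ groups over $R$ between an $S_k$-module and an $S_l$-module are modules over this ring, so they vanish. In particular $\Hc(S,\m)\cong S\Mod$.

\subsection{Cohomological functors which preserve coproducts}\label{flatfunctors}

Let $\C\subseteq\D(R)$ be the subcategory of compact objects, and write $C^\vee=\mathbf R\Hom_R(C,R)$. Let $G:\D(R)\to\mathrm{Ab}$ be a covariant cohomological functor which preserves coproducts. Consider the category $\J_G$ of pairs $(C,e)$ with $C\in\C$ and $e\in G(C)$. A morphism $(C,e)\to(C',e')$ is a map $v:C'\to C$ with $G(v)(e')=e$. This category is filtered, since $G$ is cohomological. For a contravariant additive functor $\Lambda$ on $\C$ we have $\varinjlim_{\J_G}\Lambda(C)=\Lambda\otimes_\C G$, so this direct limit is functorial in $G$ as well as in $\Lambda$. Moreover
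\begin{equation}\label{colim}
\textstyle\varinjlim_{\J_G}\Hom_{\D(R)}(C,X)\longrightarrow G(X),\qquad c\mapsto G(c)(e),
\end{equation}
is an isomorphism for all $X$. Indeed, both sides are cohomological, preserve coproducts and agree on $\C$; see \cite[Section 2]{Kr}.

\section{Previous results}

We write $\Kos(I)$ for the Koszul complex, in degrees $\leq0$, on a finite set of generators of an ideal $I$. A \emph{Thomason set} is a union of subsets $V(I)$ with $I$ finitely generated. Over a Noetherian ring these are the \emph{sp-subsets}, that is, the subsets stable under specialization. A \emph{filtration} is a decreasing map $\phi$ from $\Z$ to Thomason sets. Let $\U_\phi$ be the aisle generated by the $\Kos(I)[-i]$ with $V(I)\subseteq\phi(i)$, and let $\Hc_\phi$ be its heart.

\begin{theorem}[\cite{AJS}, \cite{H1}]\label{AJS}
The compactly generated aisles of $\D(R)$ are exactly the $\U_\phi$. If $R$ is Noetherian, then $\U_\phi$ is generated by the $R/\p[-i]$ with $\p\in\phi(i)$, and it consists of the complexes $X$ with $\Supp H^i(X)\subseteq\phi(i)$ for all $i$.
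\end{theorem}

For a Thomason set $Z$, the complexes with cohomology supported in $Z$ form the localizing subcategory $\D_Z$ generated by the $\Kos(I)$ with $V(I)\subseteq Z$ \cite{KP}.

Suppose now that $R$ is Noetherian. We use the following facts from \cite{N}. Every complex $X$ lies in the localizing subcategory generated by those $k(\p)$ for which $k(\p)\lo X\neq0$. The category $\D_Z$ is generated by the $\Kos(\p)$ with $\p\in Z$. The objects of $\D_Z^\perp$, called \emph{$Z$-local}, are therefore the $X$ with $\Kos(\p)\lo X=0$ for all $\p\in Z$. The reflection $L_Z$ onto them preserves coproducts and has kernel $\D_Z$.

We denote by $\T_Z$ the class of modules supported in $Z$, and by $R_Z$ the associated ring of quotients, which is commutative \cite[Section 1.7]{P}. The next statement is extracted from \cite[Section 5.4]{P}.

\begin{proposition}\label{quotient}
Let $R$ be Noetherian and let $\phi$ be a filtration with $\bigcup\phi(i)=\Spec(R)$. Suppose that each $Y_m=\phi(m)\setminus\phi(m+1)$ is stable under generalization, and put $Z=\bigcap\phi(i)$. Then $\Hc_\phi$ is equivalent to $R\Mod/\T_Z$.
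\end{proposition}
\begin{proof}
Each nonempty $Y_m$ contains a minimal prime, so there are finitely many of them. By \cite[Lemma 5.4.7]{P}, the category $R\Mod/\T_Z$ is the product of the categories $\mathcal G_m=\T_{Z\cup Y_m}/\T_Z$. By \cite[Lemma 5.4.8]{P}, the image of $\U_\phi$ in $\D(R\Mod/\T_Z)$ is an aisle whose heart is equivalent to $\Hc_\phi$. By Theorem \ref{AJS}, this image is $\prod_m\D^{\leq m}(\mathcal G_m)$.
\end{proof}

\section{Properties of the heart}

In this section the commutative ring $R$ and the t-structure $(\U,\U^\perp[1])$ are arbitrary. For $X\in\Hc$ and $s\in R$, we write $(0:_Xs)$ for the kernel of $s:X\to X$ in $\Hc$. For a module $M$ we put $X\boxtimes M=\tH(X\lo M)$.

\subsection{Change of rings}

\begin{lemma}\label{tensor}
The following assertions hold:
\begin{enumerate}
\item[1)] $\U\lo\D^{\leq0}(R)\subseteq\U$.
\item[2)] For $X\in\Hc$, the functor $X\boxtimes?$ is left adjoint to $\Hom_\Hc(X,?):\Hc\to R\Mod$.
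\item[3)] If $\Hc$ is AB5 and $\Sigma\subseteq R$ is multiplicative, then the kernel of $X\to X\boxtimes\Sigma^{-1}R$ is the directed union of the $(0:_Xs)$ with $s\in\Sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assertion 1 holds because $R$ generates $\D^{\leq0}(R)$. For $X,X'\in\Hc$ we have $\mathbf R\Hom_R(X,X')\in\D^{\geq0}(R)$. Hence $\Hom(X\lo M,X')\cong\Hom_R(M,\Hom_\Hc(X,X'))$, which gives assertion 2. It follows that $X\boxtimes\Sigma^{-1}R$ is the filtered colimit of copies of $X$ along multiplications by elements of $\Sigma$. This gives assertion 3.
\end{proof}

For compactly generated t-structures the next construction is well known; see, for example, \cite[Section 4]{HM}. We need it with no generation hypothesis.

\begin{proposition}\label{change}
Let $R\to B$ be a homomorphism of commutative rings and let $u:\D(B)\to\D(R)$ be the restriction of scalars. Then $\U_B=u^{-1}(\U)$ is an aisle and $\U_B^\perp=u^{-1}(\U^\perp)$. Its heart $\Hc_B$ has the following properties:
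\begin{enumerate}
\item[1)] The functor $u:\Hc_B\to\Hc$ is exact and faithful, and it preserves products and coproducts. Each of the conditions AB5, AB4*, being smashing, and having a heart closed under products passes from $R$ to $B$.
\item[2)] Suppose that $R\to B$ is an epimorphism. If $X\in\Hc$ and $R\to\End(X)$ factors through $B$, then $X$ is in the essential image of $\Hc_B$. If this holds for every $X\in\Hc$, then $u:\Hc_B\to\Hc$ is an equivalence.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $X_0\in\D(B)$. Given $X_n$, take the truncation triangle $U_n\to uX_n\to T_n\to U_n[1]$, with $U_n\in\U$ and $T_n\in\U^\perp$. Complete the adjoint of its first map to a triangle
\[
B\lo U_n\longrightarrow X_n\longrightarrow X_{n+1}\longrightarrow (B\lo U_n)[1].
\]
The map $uX_n\to uX_{n+1}$ vanishes on $U_n$, so it factors through $T_n$. The resulting composition $T_n\to uX_{n+1}\to T_{n+1}$ is the map induced on truncations. It is an isomorphism, because $u(B\lo U_n)\in\U$ by Lemma \ref{tensor}. Let $X_\infty$ be the Milnor colimit of the $X_n$. Taking direct limits of cohomology modules, we see that $T_0\to uX_1\to uX_\infty$ is an isomorphism. Hence $X_\infty\in u^{-1}(\U^\perp)$, and the fibre of $X_0\to X_\infty$ lies in $u^{-1}(\U)$.

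It remains to check orthogonality. If $uX'\in\U^\perp$, then $\Hom(B\lo U_n,X')=0$ for all $n$. So every map $X_0\to X'$ extends successively to all the $X_n$, and then to $X_\infty$. When $uX_0\in\U$ we have $T_0=0$, whence $X_\infty=0$ and $\Hom(X_0,X')=0$. We thus have a t-structure, and $u$ commutes with its truncations. Since $u$ also preserves products and coproducts and reflects zero objects, assertion 1 follows.

The functor $u:\Hc_B\to\Hc$ has a left adjoint $l$, given by the cohomology of $B\lo?$, and $ulX=X\boxtimes B$. In the situation of assertion 2, $\Hom_\Hc(X,X')$ is a $B$-module, so $\Hom_R(B,\Hom_\Hc(X,X'))=\Hom_\Hc(X,X')$. By Lemma \ref{tensor}, the unit $X\to ulX$ is an isomorphism. If all the units are isomorphisms, then so are the counits, because $u$ reflects isomorphisms.
\end{proof}

\subsection{Stalk complexes in the heart}

Over a field every complex is a coproduct of stalks. So every aisle is $\D^{\leq m}$ for some $m\in\Z\cup\{\pm\infty\}$, where the infinite values stand for the two trivial aisles.

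\begin{definition}
Let $f:\Spec(R)\to\Z\cup\{\pm\infty\}$ be defined by $\U_{k(\p)}=\D^{\leq f(\p)}(k(\p))$. We put $Y_m=f^{-1}(m)$ for $m\in\Z$, and $Y=\bigcup_mY_m$.
\end{definition}

Thus $Y_m=\{\p:k(\p)[-m]\in\Hc\}$. The function attached to $\U_B$ is the composition of $f$ with $\Spec(B)\to\Spec(R)$. Such ``perversities'' are studied, for another purpose, in \cite{HHL}. Proposition \ref{change}(2) has the following immediate consequence.

\begin{corollary}\label{residue}
If $0\neq X\in\Hc$ and $R\to\End(X)$ factors through $k(\p)$, then $\p\in Y$ and $X$ is a coproduct of copies of $k(\p)[-f(\p)]$. In particular, every simple object of $\Hc$ is a shifted residue field.
\end{corollary}

For a flat epimorphism $R\to S$, let $\Gamma X$ denote the fibre of $X\to S\otimes_RX$.

\begin{lemma}\label{criterion}
Let $(S,\m)$ be a flat weighted epimorphism. Suppose that $\U_{S_k}=\D^{\leq m_k}(S_k)$ for all $k$, and that $\Gamma X\in\bigcap_n\U[n]$ for all $X\in\U$. Then $\Hc=\Hc(S,\m)$.
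\end{lemma}
\begin{proof}
For $X\in\Hc$ the map $\Gamma X\to X$ is zero, so $\Gamma X$ is a direct summand of $(S\otimes_RX)[-1]$. Hence $\Gamma X\cong S\otimes_R\Gamma X=0$ and $X\in\D(S)$. Therefore $\Hc=\Hc_S=\Hc(S,\m)$.
\end{proof}

The next construction is a variant of those in \cite[Section 5]{AH} and \cite[Section 5]{H2}.

\begin{proposition}\label{exist}
If $(S,\m)$ is pseudoflat, then $\Hc(S,\m)$ is the heart of a smashing t-structure.
\end{proposition}
\begin{proof}
Put $S^{(i)}=\prod_{m_k\leq i}S_k$. Let $\mathcal W$ be the class of complexes $X$ such that $H^i(X)\in S^{(i)}\Mod$ for all $i$. It is closed under coproducts and $?[-1]$, and also under extensions, by pseudoflatness.

Each $S^{(i)}\Mod$ is a definable class of $R$-modules, that is, the common kernel of a set of coherent functors. Their compositions with $H^i$ are coherent functors on $\D(R)$, so $\mathcal W$ is definable in $\D(R)$. A definable class closed under extensions and $?[-1]$ is preenveloping, hence a co-aisle \cite[Sections 2 and 4]{AMV}. We therefore have a smashing t-structure with $\V=\mathcal W$.

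Let $X\in\mathcal W$ and $M\in S_k\Mod$. The complex $\tau^{<m_k}X$ is bounded, and its cohomology consists of modules over $\prod_{l<k}S_l$. So $\mathbf R\Hom_R(M,\tau^{<m_k}X)=0$, and
\[
\Hom_{\D(R)}(M[-m_k],X)\cong\Hom_R(M,H^{m_k}(X)).
\]
Applied to $X[-1]$, this formula gives $M[-m_k]\in\U$. Hence $\Hc(S,\m)\subseteq\Hc$. The formula also gives a map $\bigoplus_k(S_kH^{m_k}(X))[-m_k]\to X$ which induces the inclusions in cohomology. Its cone lies in $\mathcal W[-1]=\U^\perp$. So this map is the left truncation of $X$, and it is an isomorphism when $X\in\Hc$.
\end{proof}

\section{The Noetherian case}

In this section $R$ is Noetherian, while the t-structure remains arbitrary.

\subsection{Some auxiliary results}

\begin{lemma}\label{generization}
If $\Hc$ is AB5 and AB4*, then every $Y_m$ is stable under generalization.
\end{lemma}
\begin{proof}
Let $\q\subsetneq\p$ with $\p\in Y_m$. There is a homomorphism from $R$ to a discrete valuation ring whose two primes lie over $\q$ and $\p$ \cite[Tag 054F]{Stacks}. By Proposition \ref{change} and a shift, we may assume that $R$ is a discrete valuation ring with uniformizer $x$, fraction field $K$ and residue field $k\in\Hc$. We must show that $K\in\Hc$.

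The modules of finite length lie in $\Hc$, and their short exact sequences are exact in $\Hc$. Form in $\Hc$ the products $X=\prod_{n\geq1}R/x^nR$ and $\Pi=\prod_{n\geq1}k$. By AB4*, the product $\pi:X\to\Pi$ of the projections is an epimorphism. For $n>j$, the $n$-th component of $\pi$ vanishes on $(0:_Xx^j)$. Hence $\pi(0:_Xx^j)$ has zero intersection with the diagonal $k\subseteq\Pi$. By AB5 the same holds for $\pi(X')$, where $X'=\bigcup_j(0:_Xx^j)$.

Put $N=X/X'$. Then $\Pi/\pi(X')$ is a nonzero quotient of $N$ killed by $x$, so $N/xN\neq0$. By Lemma \ref{tensor}, $N$ embeds in $X\boxtimes K$, and so $x$ is a monomorphism on $N$. By Corollary \ref{residue}, $X\boxtimes K$ is a coproduct of copies of $K[-f(0)]$, and $N/xN$ is a $k$-vector space in degree $0$. The triangle $N\xrightarrow{x}N\to N/xN\to N[1]$ gives an exact sequence of modules
\[
0\to H^0(N)\xrightarrow{x}H^0(N)\to N/xN\to H^1(N)\xrightarrow{x}H^1(N)\to0.
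\]

As $R$ is hereditary, $N\cong\bigoplus_iH^i(N)[-i]$. Each nonzero direct summand of $N$ has a nonzero map to $X\boxtimes K$. If $H^0(N)=0$, then $H^1(N)$ is divisible and has torsion, so $(K/R)[-1]$ is such a summand. But it has no nonzero maps to complexes of $K$-vector spaces. Hence $H^0(N)\neq0$, and this module has a nonzero map to $X\boxtimes K$. Since $K$-vector spaces are injective modules, this forces $f(0)=0$.
\end{proof}

The function $f$ alone does not determine the heart. The next result says that, in the case at hand, it does so under the AB5 condition.

\begin{proposition}\label{compare}
Suppose that $\Hc$ is AB5 and that every $Y_m$ is stable under generalization. Put $Z=\Spec(R)\setminus Y$, $L=L_Z$ and $\phi(i)=\Spec(R)\setminus\bigcup_{m<i}Y_m$. Then
\[
L(\U_\phi)\subseteq\U\subseteq\U_\phi\qquad\text{and}\qquad\Hc=\Hc_\phi.
\]
\end{proposition}
\begin{proof}
Note that $\U_\phi$ consists of the $X$ with $X_\p\in\D^{\leq f(\p)}(R)$ for all $\p\in Y$. For such $\p$ we have $(LX)_\p\cong X_\p$, and all $R_\p$-modules are $Z$-local.

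\smallskip
\emph{Step 1: Every $X\in\Hc$ is $Z$-local.}
Otherwise, choose $\p\in Z$ maximal such that $X'=\Kos(\p)\lo X\neq0$. For $s\notin\p$, the complex $\Kos(s)\lo\Kos(\p)$ lies in the localizing subcategory generated by the $\Kos(\q)$ with $\q\supsetneq\p$. Hence $\Kos(s)\lo X'=0$, that is, $s$ acts invertibly on $X'$. The ideal $\p$ acts as zero, so $R$ acts on each $\tH(X'[i])$ through $k(\p)$. One of these objects is nonzero, because $X'$ is a finite extension of shifts of $X$. Corollary \ref{residue} gives $\p\in Y$, a contradiction.

\smallskip
\emph{Step 2: It suffices to prove, for every $\p\in Y$, that}
\begin{enumerate}
\item[a)] $M[-f(\p)]\in\V$ \emph{for all $R_\p$-modules $M$;}
\item[b)] $L(R/\p)[-f(\p)]\in\U$.
\end{enumerate}
Taking $M=E(R/\p)$ in a), we get $\U\subseteq\U_\phi$. From b) and Theorem \ref{AJS} we get $L(\U_\phi)\subseteq\U$.

Let $X\in\Hc$. Then $X\in\U_\phi$, and by Step 1 we have $\Hom(X',X)=\Hom(LX',X)=0$ for all $X'\in\U_\phi[1]$. So $X\in\Hc_\phi$. Conversely, let $X\in\Hc_\phi$. It is $Z$-local, since $\D_Z\subseteq\U_\phi[1]$. Hence $X\cong LX\in\U$, and also $X\in\U_\phi^\perp[1]\subseteq\V$.

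\smallskip
\emph{Step 3: Reduction to domains.}
The hypotheses pass to the t-structure induced on $\D(R/I)$, and $L$ commutes with restriction along $R\to R/I$. By Noetherian induction, we assume a) and b) for $R/I$ whenever $I\neq0$. Suppose that $R$ is not a domain. Then b) holds because all primes are nonzero. Also a) holds, because every $R_\p$-module is a finite extension of modules killed by nonzero primes.

So let $R$ be a domain with fraction field $K$, and let $Y\neq\emptyset$. After a shift we have $f(0)=0$ and $Y=Y_0$. By Theorem \ref{AJS}, each torsion module $T$ lies in the aisle generated by the $R/\q$ with $\q\neq0$. Hence
\begin{equation}\label{torsion}
LT\in\U\quad\text{for every torsion module }T.
\end{equation}
In particular, for $\p\in Y$ all torsion $R_\p$-modules lie in $\U$. Together with a) for $R/xR$, this shows that
\begin{equation}\label{canonical}
\text{the t-structure induced on }\D(R_\p/xR_\p)\text{ is the canonical one, for }\p\in Y\text{ and }x\neq0.
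\end{equation}

\emph{Step 4: For $\p\in Y$, every torsion $R_\p$-module $M$ lies in $\Hc$.}
The torsion $R_\p$-modules form an abelian category contained in $\U$. On it $\tH$ is right exact and preserves coproducts, hence it preserves direct limits. By \eqref{canonical}, the submodules $M_{(x)}=\{z\in M:xz=0\}$ lie in $\Hc$, and the inclusions between them are monomorphisms in $\Hc$. By AB5, each map $M_{(x)}\to\tH(M)$ is a monomorphism in $\Hc$.

Consider the triangle $E\to M\to\tH(M)\to E[1]$, where $E\in\U[1]$, and tensor it with $\Kos(x)$ for some $x\neq0$. The complex $\Kos(x)\lo M$ is an extension of $M_{(x)}[1]$ and $M/xM$, so it lies in $\V[1]$. The same holds for $\Kos(x)\lo\tH(M)$. Therefore $\Kos(x)\lo E\in\U[1]\cap\V[1]=\Hc[1]$. The long exact sequence of $\tH$ identifies $(\Kos(x)\lo E)[-1]$ with the kernel of $M_{(x)}\to\tH(M)$, which is zero.

So every $x\neq0$ acts invertibly on $E$, and $E\in\U_K[1]=\D^{\leq-1}(K)$. The truncation map $E\to M$ must then vanish, and $E=0$.

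\smallskip
\emph{Step 5: Proof of a).}
An $R_\p$-module $M$ is a finite extension of $K\otimes_RM$, of the kernel of $M\to K\otimes_RM$, and of its cokernel shifted by $[-1]$. By Step 4, all three lie in $\V$. We now know that $\U\subseteq\U_\phi$.

\smallskip
\emph{Step 6: Proof of b).}
Only $\p=0$ remains. The triangle $LR\to K\to L(K/R)\to LR[1]$ and \eqref{torsion} give $LR\in\U[-1]$. So there is a triangle $U\to LR\to N[-1]\to U[1]$ with $U\in\U$ and $N\in\Hc$. We must show that $N=0$.

Let $\p\in Y$. Localizing the triangle gives $N_\p\in\D^{\leq-1}(R)$. The fibre of $N_\p\to N\boxtimes R_\p$ lies in $\U[1]\subseteq\U_\phi[1]$, and the elements outside $\p$ act invertibly on $N\boxtimes R_\p$. Hence
\begin{equation}\label{vanish}
H^0(N\boxtimes R_\p)=0\quad\text{for all }\p\in Y.
\end{equation}
In particular $N\boxtimes K=0$, by Corollary \ref{residue}.

Suppose that $N\neq0$, and choose a nonzero subobject $N'$ whose annihilator $\p\subseteq R$ is as large as possible. Every $s\notin\p$ is a monomorphism on $N'$, so $\p$ is prime. By Lemma \ref{tensor}, $N'$ embeds both in $N'\boxtimes R_\p$ and in $N''=N\boxtimes R_\p$. The first embedding gives $\p\in Y$, by Corollary \ref{residue}. The second gives $N''\neq0$.

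Since $N''\boxtimes K=N\boxtimes K=0$, the object $N''$ is the directed union of the $(0:_{N''}x)$ with $x\neq0$. These are $R_\p/xR_\p$-modules in degree $0$, by \eqref{canonical} and Proposition \ref{change}(2). By Step 4, their direct limit in $\Hc$ is their direct limit as modules. So $N''$ is a nonzero module in degree $0$, which contradicts \eqref{vanish}.
\end{proof}

The next lemma is close to \cite{Ka1} and to the commutative case of \cite[Section 6]{MPSV}. It has a short direct proof.

\begin{lemma}\label{perfect}
Let $Z$ be an sp-subset such that $R\Mod/\T_Z$ is AB4*. Then $R\to R_Z$ is a flat epimorphism, $\Spec(R_Z)=\Spec(R)\setminus Z$, and $L_Z\cong R_Z\otimes_R?$.
\end{lemma}
\begin{proof}
Put $S=R_Z$, and let $\mathbf F$ be the set of ideals $I$ with $V(I)\subseteq Z$. Identify the quotient category with the modules that are closed for $\T_Z$. Products are then those of $R\Mod$, and the epimorphisms are the maps with cokernel in $\T_Z$.

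For $I\in\mathbf F$, a finite set of generators gives an epimorphism $S^{r_I}\to S$ in this category, with cokernel $S/IS$ in $R\Mod$. By AB4*, the module $\prod_{I\in\mathbf F}S/IS$ lies in $\T_Z$. Its element $(1)_I$ is killed by some $J\in\mathbf F$. So $JS\subseteq IS$ for all $I\in\mathbf F$.

Taking $I=J^2$, we see that the finitely generated ideal $JS$ is idempotent. Hence $JS=eS$ for an idempotent $e$. As $S$ is torsion-free and $J(1-e)=0$, we get $e=1$. Thus $IS=S$ for all $I\in\mathbf F$. By \cite[Proposition XI.3.4]{S}, the map $R\to S$ is a flat epimorphism and $\T_Z$ is the kernel of $S\otimes_R?$. The remaining assertions follow.
\end{proof}

Let $(S,\m)$ be a flat weighted epimorphism and let $W\subseteq\Spec(R)\setminus\Spec(S)$. We denote by $\U(S,\m,W)$ the class of complexes $X$ such that $S_k\otimes_RX\in\D^{\leq m_k}(R)$ for all $k$ and $k(\p)\lo X=0$ for all $\p\notin W\cup\Spec(S)$.

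\begin{lemma}\label{aisles}
The class $\U(S,\m,W)$ is the aisle generated by the $S_k[-m_k]$ and all shifts of the $k(\p)$ with $\p\in W$. Its heart is $\Hc(S,\m)$. Its function $f$ equals $m_k$ on $\Spec(S_k)$, equals $+\infty$ on $W$, and equals $-\infty$ elsewhere.
\end{lemma}
\begin{proof}
The class contains the given objects and is closed under coproducts, extensions and $?[1]$. Conversely, let $X$ belong to it. Then $S\otimes_RX$ lies in the aisle generated by the $S_k[-m_k]$. Moreover $k(\p)\lo\Gamma X=0$ for all $\p\notin W$, so $\Gamma X$ lies in the localizing subcategory generated by the $k(\p)$ with $\p\in W$. This proves the first assertion, and shows that Lemma \ref{criterion} applies. The values of $f$ are clear.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main1}
Let $R$ be commutative Noetherian and let $(\U,\U^\perp[1])$ be any t-structure in $\D(R)$, with heart $\Hc$. The following assertions are equivalent:
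\begin{enumerate}
\item[1)] $\Hc$ is a module category;
\item[2)] $\Hc$ is AB5 and AB4*;
\item[3)] $\Hc=\Hc(S,\m)$ for a flat weighted epimorphism $(S,\m)$;
\item[4)] $\U=\U(S,\m,W)$ for a flat weighted epimorphism $(S,\m)$ and a subset $W$ of $\Spec(R)\setminus\Spec(S)$.
\end{enumerate}
Every such triple $(S,\m,W)$ arises, and it is determined by $\U$ up to isomorphism.
\end{theorem}
\begin{proof}
The implications 3) $\Longrightarrow$ 1) $\Longrightarrow$ 2) are clear. Lemma \ref{aisles} gives 4) $\Longrightarrow$ 3). It also gives the last statement, because a flat epimorphism is determined by its spectrum.

2) $\Longrightarrow$ 4) By Lemma \ref{generization}, Proposition \ref{compare} applies, and we keep its notation. By Proposition \ref{quotient}, $\Hc=\Hc_\phi\cong R\Mod/\T_Z$. Lemma \ref{perfect} gives a flat epimorphism $R\to S$ with $\Spec(S)=Y$ and $L\cong S\otimes_R?$.

The ring $S$ is Noetherian, and the $Y_m$ partition its spectrum into subsets stable under generalization. They are therefore unions of irreducible components, hence open and closed. So $S=S_1\times\dots\times S_t$ with $\Spec(S_k)=Y_{m_k}$ and $m_1<\dots<m_t$.

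Put $W=f^{-1}(+\infty)$. From $L(\U_\phi)\subseteq\U$ we get $S_k[-m_k]\in\U$, so $\U(S,\m,W)\subseteq\U$ by Lemma \ref{aisles}. Conversely, let $X\in\U$. From $\U\subseteq\U_\phi$ we get $S_k\otimes_RX\in\D^{\leq m_k}(R)$. If $f(\p)=-\infty$, then $k(\p)\lo X\in\U_{k(\p)}=0$ by Lemma \ref{tensor}. Hence $X\in\U(S,\m,W)$.
\end{proof}

\begin{corollary}
Let $R$ be connected and Noetherian, and suppose that $\bigcap_n\U[n]=0=\bigcap_n\V[n]$. Then $\Hc$ is AB5 and AB4* if and only if $\U=\D^{\leq m}(R)$ for some integer $m$.
\end{corollary}
\begin{proof}
Under these hypotheses $f$ takes only finite values. In Theorem \ref{main1} the epimorphism $R\to S$ is then faithfully flat, hence an isomorphism, and $t=1$.
\end{proof}

\begin{examples}
Let $R=\Z$.
\begin{enumerate}
\item[1)] Each set $W$ of nonzero primes gives an aisle $\U(\mathbb Q,0,W)$ with heart $\mathbb Q\Mod$. Only one of these $2^{\aleph_0}$ aisles is compactly generated, namely the one where $W$ contains all nonzero primes.
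\item[2)] Neither half of assertion 2 of the theorem can be dropped. The aisle generated by $\Z/p\Z$ has as heart the $p$-torsion groups, which is AB5 but not AB4*. The aisle generated by $\Z$ and all shifts of $\Z[1/p]$ has as heart the derived $p$-complete groups, which is AB4* but not AB5.
\end{enumerate}
\end{examples}

\section{The case of an arbitrary commutative ring}

Over a non-Noetherian ring, residue fields need not detect nonzero complexes. We use instead the symmetry of $P\lo P$, where $P$ is a progenerator of the heart.

\subsection{Some auxiliary results}

In this subsection $\Hc$ is a module category with progenerator $P$. We put $A=\End(P)$ and denote by $F=\Hom_\Hc(P,?)$ the resulting equivalence from $\Hc$ to right $A$-modules. We also assume that
\begin{center}
$(\ast)$\quad the t-structure is smashing, or $\Hc$ is closed under products in $\D(R)$.
\end{center}

\begin{lemma}\label{G}
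There is an $R$-linear cohomological functor $G$ from $\D(R)$ to right $A$-modules which preserves coproducts and agrees with $F\tH$ on $\U$. In the smashing case one can take $G=F\tH$.
\end{lemma}
\begin{proof}
The smashing case is clear. Suppose that $\Hc$ is closed under products, and let $X\in\D(R)$. The functor $E\mapsto\Hom_{\D(R)}(X,E)$ on the injective objects of $\Hc$ preserves products. So does its left exact extension to $\Hc$, because products in $\Hc$ are exact and preserve injectives. By Watts' theorem \cite{W}, this extension is representable. We obtain an $R$-linear functor $Q:\D(R)\to\Hc$ with
\[
\Hom_\Hc(Q(X),E)\cong\Hom_{\D(R)}(X,E)\quad\text{for all injective }E\in\Hc.
\]
Since the injectives cogenerate $\Hc$, this formula shows that $Q$ is cohomological, preserves coproducts and agrees with $\tH$ on $\U$. Take $G=FQ$.
\end{proof}

Thus $G$ vanishes on $\U[1]$, and $G(P)=A$ as an $A$-bimodule. Put $\Phi(X)=G(P\lo X)$. Viewing elements of $H^0(X)$ as maps $R\to X$, we get a natural map of bimodules
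\[
\alpha_X:A\otimes_RH^0(X)\longrightarrow\Phi(X),\qquad a\otimes y\mapsto\Phi(y)(a).
\]
It is an isomorphism for $X\in\D^{\leq0}(R)$. Indeed, both sides vanish on $\D^{\leq-1}(R)$, are right exact on modules, and agree on free modules.

\begin{proposition}\label{goldman}
There is $g\in A\otimes_RA$ with $g^2=1$ and $g(a\otimes b)=(b\otimes a)g$ for all $a,b\in A$.
\end{proposition}
\begin{proof}
All direct limits are taken over the category $\J_G$ of Subsection \ref{flatfunctors}. For $C\in\C$ put
\[
X_C=P\lo C^\vee\qquad\text{and}\qquad\Psi(C)=\Phi(X_C)=G(P\lo P\lo C^\vee).
\]
By \eqref{colim} we have $\varinjlim H^i(X_C)=G(P[i])$. This is $A$ for $i=0$ and zero for $i>0$. So $\alpha$ induces a map
\[
\bar\alpha:A\otimes_RA\longrightarrow\varinjlim\Psi(C)=\Psi\otimes_\C G.
\]

We claim that $\bar\alpha$ is bijective. Put $X_C'=\tau^{>0}X_C$. Then $\varinjlim H^i(X_C')=0$ for all $i$. Since $R$ generates $\C$ as a thick subcategory, $\varinjlim\Hom(D,X_C'[n])=0$ for all $D\in\C$ and $n\in\Z$. By \eqref{colim} applied to $\Phi$, each element of $\Phi(X_C'[n])$ comes from some map $D\to X_C'[n]$ with $D$ compact. Hence $\varinjlim\Phi(X_C'[n])=0$ for all $n$, and so $\varinjlim\Phi(\tau^{\leq0}X_C)\cong\varinjlim\Phi(X_C)$. As $\alpha$ is an isomorphism on each $\tau^{\leq0}X_C$, the claim follows.

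The group $\Psi\otimes_\C G$ carries four commuting actions of $A$. Two are left actions, through the two copies of $P$. The other two are right actions, through the values of $\Psi$ and of $G$. By the definition of $\bar\alpha$, they correspond to left and right multiplication on the two factors of $A\otimes_RA$.

The symmetry of $P\lo P$ induces an involution $\sigma$ of $\Psi\otimes_\C G\cong A\otimes_RA$. It commutes with both right actions, so it is left multiplication by $g=\sigma(1\otimes1)$, and $g^2=1$. It interchanges the two left actions, which is the remaining identity.
\end{proof}

An element like $g$ is known in the theory of Azumaya algebras as a \emph{Goldman element} \cite{KO}. Its relation with ring epimorphisms is studied in \cite{ACM}. We include the computation that we need.

\begin{lemma}\label{centre}
Let $S$ be the centre of $A$. Then $A$ is a finitely generated projective $S$-module, $S$ is a direct summand of it, and $R\to S$ is a ring epimorphism.
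\end{lemma}
\begin{proof}
Write $g=\sum x_i\otimes y_i$ and define the $S$-linear map $\tr(a)=\sum x_iay_i$. From $g(1\otimes b)=(b\otimes1)g$ we get $\tr(a)b=b\tr(a)$, so $\tr(a)\in S$. Multiplying together the two tensor factors in $g(a\otimes1)g=1\otimes a$, we get
\[
\textstyle\sum_j\tr(ax_j)\,y_j=a.
\]
This is a finite dual basis for $A$ over $S$.

Being also faithful, $A$ has trace ideal $S$. Choose $S$-linear maps $h_j:A\to S$ and elements $a_j$ with $\sum h_j(a_j)=1$. Then $\rho(a)=\sum h_j(a_ja)$ is a retraction of $S\subseteq A$. For $s\in S$, the element $s\otimes1$ is central in $A\otimes_RA$, so $s\otimes1=g(s\otimes1)g=1\otimes s$. Applying $\rho\otimes\rho$, we get the same equality in $S\otimes_RS$. This says that $R\to S$ is an epimorphism.
\end{proof}

\begin{proposition}\label{central}
Suppose in addition that $R\to A$ identifies $R$ with the centre of $A$. Then there are a decomposition $R=R_1\times\dots\times R_t$ and distinct integers $m_k$ such that $\U=\bigoplus_k\D^{\leq m_k}(R_k)$.
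\end{proposition}
\begin{proof}
We may assume that $R\neq0$. By Lemma \ref{centre}, $A$ is finitely generated projective over $R$, and $R\to A$ splits. By \eqref{colim}, there are $C\in\C$, $c:C\to P$ and $e\in G(C)$ with $G(c)(e)=1$. Represent $C$ by a complex of projectives concentrated in degrees $[a,b]$. For every $y:R\to X$ we have
\begin{equation}\label{factor}
\alpha_X(1\otimes y)=G(c\lo X)\big(G(C\lo y)(e)\big).
\end{equation}

\emph{Step 1: $\U\subseteq\D^{\leq b}(R)$.}
Let $X\in\U$ and $0\neq y\in H^0(X[i])$. Choose a map from $X[i]$ to an injective module $E$ which does not kill $y$. Since $\alpha_E$ is an isomorphism and $E\to A\otimes_RE$ is injective, we get $\alpha(1\otimes y)\neq0$. By \eqref{factor}, $G(C\lo X[i])\neq0$. But $C\lo X[i]\in\U[i-b]$, so $i\leq b$.

\smallskip
Let $m$ be the least integer with $\U\subseteq\D^{\leq m}(R)$, and put $N=H^m(P)$. For $X\in\U$ we have $H^m(X)\cong H^m(\tH X)$. So $H^m$ is nonzero on $\Hc$, where it is right exact and preserves coproducts. It follows that $H^m\cong F(?)\otimes_AN$ on $\Hc$, and that $N\neq0$.

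\smallskip
\emph{Step 2: $N$ is a finitely presented $R$-module.}
Suppose first that $\Hc$ is closed under products. Then $?\otimes_AN$ preserves products. So $N$ is finitely presented over $A$ \cite[Section I.13]{S}, and hence over $R$.

Suppose now that the t-structure is smashing. Then $G(P[i])=0$ for all $i\neq0$. As $A$ is flat, $\alpha$ is a map between cohomological functors which preserve coproducts. It is bijective on every $R[i]$, hence everywhere. So the map
\[
\Hom(D,P)=H^0(P\lo D^\vee)\longrightarrow\Phi(P\lo D^\vee),\qquad y\mapsto\alpha(1\otimes y),
\]
is a split monomorphism of functors of $D\in\C$. By \eqref{factor}, it factors naturally through
\[
G(C\lo P\lo D^\vee)\cong\Phi(C\lo D^\vee)\cong\Hom(D,A\otimes_RC).
\]
Thus $\Hom(?,P)|_\C$ is a retract of the functor represented by the compact object $A\otimes_RC$. It is therefore represented by some $C'\in\C$, and the corresponding map $C'\to P$ is a quasi-isomorphism. So $P$ is compact, and its top cohomology $N$ is finitely presented.

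\smallskip
\emph{Step 3: $N$ is projective.}
Let $\p\in\Supp(N)$. Then $k(\p)[-m]$ is a direct summand of $P\lo k(\p)\in\U$. It also lies in $\V$, because $\U\subseteq\D^{\leq m}(R)$. So $k(\p)[-m]\in\Hc$. The map $P\to N[-m]$ induces a monomorphism
\[
\Ext^1_R(N,k(\p))\longrightarrow\Hom_{\D(R)}(P,k(\p)[-m+1])=\Ext^1_\Hc(P,k(\p)[-m])=0.
\]
Hence $\Tor_1^R(N,k(\p))=0$, and $N_\p$ is free.

\smallskip
\emph{Step 4: Conclusion.}
Write $R=R_1\times R'$ with $\Spec(R_1)=\Supp(N)$. By Step 3, $N[-m]$ is a direct summand of $P$, and $R_1$ is a direct summand of a finite power of $N$. So $R_1[-m]\in\Hc$ and $\U_{R_1}=\D^{\leq m}(R_1)$. Moreover $\U_{R'}\subseteq\D^{\leq m-1}(R')$, since $R'N=0$.

All our hypotheses pass to $R'$, so we can repeat the argument as long as $R'\neq0$. This produces nonzero objects $R_k[-m_k]\in\Hc$ with strictly decreasing $m_k$. Each of them receives a nonzero map $h$ from $P$. Since $G(hc)(e)=h$, we have $hc\neq0$, and so $m_k\geq a$. The process therefore stops.
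\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main2}
Let $R$ be any commutative ring and let $\Hc$ be the heart of any t-structure in $\D(R)$. The following assertions are equivalent:
\begin{enumerate}
\item[1)] $\Hc$ is a module category and is closed under products in $\D(R)$;
\item[2)] $\Hc$ is a module category and is the heart of some smashing t-structure;
\item[3)] $\Hc=\Hc(S,\m)$ for a pseudoflat weighted epimorphism $(S,\m)$.
\end{enumerate}
Every pseudoflat weighted epimorphism arises in this way. In particular, the heart of a smashing or cosmashing t-structure is a module category if and only if it satisfies 3).
\end{theorem}
\begin{proof}
The implication 3) $\Longrightarrow$ 1) is clear. Proposition \ref{exist} gives 3) $\Longrightarrow$ 2) and the existence statement.

1) or 2) $\Longrightarrow$ 3) Replacing the t-structure by another one with the same heart if necessary, we may assume $(\ast)$. Let $S$ be the centre of $A=\End(P)$. By Lemma \ref{centre}, $R\to S$ is an epimorphism. The ring $S$ acts on every right $A$-module by endomorphisms, so $R\to\End(X)$ factors through $S$ for all $X\in\Hc$. By Proposition \ref{change}, the t-structure induced on $\D(S)$ satisfies $(\ast)$, and $u:\Hc_S\to\Hc$ is an equivalence.

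Thus $\Hc_S$ has a progenerator with endomorphism ring $A$. The structure map $S\to A$ is the inclusion of the centre, because the two maps agree on $R$. Proposition \ref{central}, applied over $S$, gives $S=S_1\times\dots\times S_t$ and $\U_S=\bigoplus_k\D^{\leq m_k}(S_k)$. After reordering, we get $\Hc=u(\Hc_S)=\Hc(S,\m)$.

Finally, $\Hc$ is closed under extensions in $\D(R)$, so each $S_k\Mod$ is closed under extensions in $R\Mod$. Hence $\Tor_1^R(S,S)=\bigoplus_k\Tor_1^R(S_k,S_k)=0$.
\end{proof}

\subsection{Compactly generated t-structures}

\begin{corollary}\label{cg}
Let $R$ be any commutative ring and let $\phi$ be a filtration. The following assertions are equivalent:
\begin{enumerate}
\item[1)] $\Hc_\phi$ is a module category;
\item[2)] there is a flat weighted epimorphism $(S,\m)$ such that $\phi(m_k)\setminus\phi(m_k+1)=\Spec(S_k)$ for all $k$, and $\phi(i)=\phi(i+1)$ for all other integers $i$.
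\end{enumerate}
In that case $\Hc_\phi=\Hc(S,\m)$.
\end{corollary}
\begin{proof}
We begin with two observations. First, every $X\in\U_\phi$ has $\Supp H^i(X)\subseteq\phi(i)$, because the generators do. Second, let $M$ be a module supported in $\phi(i)$. By quasi-compactness of the constructible topology, each element of $M$ is killed by a finitely generated ideal $I$ with $V(I)\subseteq\phi(i)$. So $M$ has a resolution by coproducts of such modules $R/I$. As $R/I$ is a direct summand of $\Kos(I)\lo R/I$, we get $M[-i]\in\U_\phi$. It follows that $Y_i=\phi(i)\setminus\phi(i+1)$.

1) $\Longrightarrow$ 2) The t-structure is smashing, so $\Hc_\phi=\Hc(S,\m)$ by Theorem \ref{main2}. Then $Y_{m_k}=\Spec(S_k)$, and the other $Y_i$ are empty. It remains to prove that $S$ is flat.

Fix $\p\in\Spec(S_k)$, and put $m=m_k$ and $S'=(S_k)_\p$. Since $S'[-m]\in\U_\phi$, the ring $S'$ is killed by a finitely generated ideal $I$ with $V(I)\subseteq\phi(m)$. We have $I\subseteq\p$, because $k(\p)$ is an $S'$-module. Put $M=R_\p/I^2R_\p$. Then $M[-m]\in\U_\phi$. Also $M[-m]\in\V$, since $X_\p\in\D^{\leq m}(R)$ for all $X\in\U_\phi$.

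So $M$ is an $S'$-module, and $IR_\p=I^2R_\p$. By Nakayama's lemma $IR_\p=0$. Thus $R_\p=M$ is an $S'$-module, and the epimorphism $R_\p\to S'$ is an isomorphism. This holds for all $\p\in\Spec(S)$, so $S$ is flat.

2) $\Longrightarrow$ 1) We check the hypotheses of Lemma \ref{criterion}. The support of $S_k$ consists of specializations of primes in $\Spec(S_k)$, so it lies in $\phi(m_k)$. Also $\Spec(S_k)\cap\phi(m_k+1)=\emptyset$. By the two observations, $\U_{S_k}=\D^{\leq m_k}(S_k)$.

Let $W$ be the value of $\phi(i)$ for large $i$. The cohomology of any $X\in\U_\phi$ is supported in $W\cup\Spec(S)$, and $(\Gamma X)_\p=0$ for $\p\in\Spec(S)$. Hence $\Gamma X\in\D_W\subseteq\bigcap_n\U_\phi[n]$.
\end{proof}

\begin{examples}
Two features of Theorem \ref{main1} fail without the Noetherian hypothesis.
\begin{enumerate}
\item[1)] Let $R$ be a valuation domain whose maximal ideal is nonzero and idempotent, with residue field $k$. The map $R\to k$ is pseudoflat but not flat. So the subcategory $k\Mod\subseteq\D(R)$ is the heart of a smashing t-structure, but of no compactly generated one.
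\item[2)] Let $R$ be von Neumann regular and let $I$ be an ideal which is not finitely generated. The modules $eR$, for idempotents $e\in I$, generate an aisle whose heart is $\{M:IM=M\}$. This is a Grothendieck category with enough projectives, so it is AB5 and AB4*. It is not a module category, by Corollary \ref{cg}, because $Y_0=\Spec(R)\setminus V(I)$ is not quasi-compact.
\end{enumerate}
\end{examples}

\section{Open questions}

\begin{enumerate}
\item[1)] Let $R$ be a commutative ring and suppose that the heart of a t-structure in $\D(R)$ is a module category. Is it closed under products in $\D(R)$?

By Theorem \ref{main2}, a positive answer would complete the solution of Question 2. We have proved it when $R$ is Noetherian and when the t-structure is smashing, and it is trivial in the cosmashing case. We have neither a proof nor a counterexample in general. A test case is a complex $P$ for which $P\lo?$ is fully faithful. Then $P\lo\D^{\leq0}(R)$ is an aisle with heart equivalent to $R\Mod$, and the question is whether $P$ must be invertible.

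\item[2)] Over a commutative Noetherian ring, which Grothendieck categories occur as hearts of arbitrary t-structures? Proposition \ref{compare} answers this when the sets $Y_m$ are stable under generalization.
\end{enumerate}

\end{document}
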